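\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ch{\operatorname{ch}}
\def\Im{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\oH{\operatorname{H}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\E{{\mathbb E}}
\def\wL{{\widetilde L}}
\def\wf{{\widetilde f}}
\def\wg{{\widetilde g}}
\def\wh{{\widetilde h}}
\def\what{\widehat}
\def\pa{\partial}

\begin{document}

\title[Homotopy invariance of the harmonic signature]
{A Short Proof of the Homotopy Invariance of the Twisted Higher Harmonic Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Benameur and Heitsch showed that the higher harmonic signature of an oriented Riemannian foliation, twisted by a leafwise flat bundle with a possibly indefinite Hermitian form, is a leafwise homotopy invariant. We give a short proof of their theorem. It uses the ordinary pull-back of harmonic forms and one algebra of operators for both foliations. The invariance of the twisted higher Betti classes follows from the same argument.
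\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the main theorem of Benameur and Heitsch \cite{BH}. The theorem concerns an oriented Riemannian foliation $F$ of dimension $2\ell$ on a compact manifold $M$, and a complex bundle $E$ which is flat along the leaves. The flat structure is required to preserve a non-degenerate Hermitian form. It need not preserve a positive definite one, and its parallel translation may be unbounded.

On the universal cover of each leaf, the Hodge operator splits the $E$ valued harmonic $L^2$ forms of degree $\ell$ into a positive and a negative part. Write $P_\ell$ for the projection onto these forms, and $\pi_\pm$ for the projections onto the two parts. When $P_\ell$ is smooth in the directions transverse to $F$, the $\pi_\pm$ have Chern-Connes characters in Haefliger cohomology, and the twisted higher harmonic signature is
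$$
\sigma(F,E)=\ch_a(\pi_+)-\ch_a(\pi_-).
$$
The result to be proved is the following.

\medskip\noindent
{\bf Theorem \ref{main}} (Benameur-Heitsch){\bf .} {\em Let $F$ and $F'$ be oriented Riemannian foliations of dimension $2\ell$ on compact Riemannian manifolds $M$ and $M'$, and let $f:M\to M'$ be a leafwise homotopy equivalence which preserves the leafwise orientations. Let $E'$ be a leafwise flat complex bundle on $M'$ whose flat structure preserves a non-degenerate, possibly indefinite, Hermitian form, and set $E=f^*E'$. If $P_\ell$ and $P'_\ell$ are transversely smooth, then $\ch_a(\pi_\pm)=f^*\ch_a(\pi'_\pm)$. In particular, $\sigma(F,E)=f^*\sigma(F',E')$.}

\medskip

We also recover their theorem on the twisted higher Betti classes $\beta_j(F,E)=\ch_a(P_j)$, where $P_j$ projects onto the harmonic forms of degree $j$.

\medskip\noindent
{\bf Theorem \ref{betti}.} {\em Let $f$, $E$ and $E'$ be as above, with leaves of any dimension. If $P_j$ and $P'_j$ are transversely smooth, then $\beta_j(F,E)=f^*\beta_j(F',E')$.}

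\medskip

Some history will explain what is being simplified. For fibrations the theorem goes back to Lusztig's work on the Novikov conjecture \cite{Lu}. For foliations, Heitsch and Lazarov proved the invariance of the measured Betti numbers \cite{HL}, and the invariance of the signature class in $C^*$-algebra $K$-theory is treated in \cite{KM, HS, BR}. That class is not known to determine $\sigma(F,E)$ in general, and the only proof of Theorem \ref{main} known to us is the one in Sections 6 to 9 of \cite{BH}.

That proof has to overcome two difficulties. The first is that $f^*$ is not bounded on $L^2$ forms. It is therefore replaced by the operator of Hilsum and Skandalis \cite{HS}, as it is in later work on bounded geometry such as \cite{Sp}. This operator is then compared with a simplicial pull-back, using leafwise triangulations and Whitney forms, to see that it respects the intersection form. The second difficulty is that the two characters are computed on different manifolds. So the harmonic bundles and their connections are carried from $M'$ to $M$, and the Schwartz kernels of the curvatures are compared by a limiting argument.

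We need none of these constructions, because of two observations.
\begin{itemize}
\item The pull-back is only applied to harmonic forms, and all their derivatives are in $L^2$. On such forms the ordinary $f^*$ is bounded, by the Sobolev inequality. It preserves the intersection form because $f$ has degree one, and it is transversely smooth by the chain rule.
\item Over a common transversal, the leaf covers of the two foliations form a single family with fibers $\wL\sqcup\wL'$. The operators $\pi_+$, $\pi'_+$ and $\pi_+f^*\pi'_+$ then lie in one algebra with one trace. The third makes the first two equivalent, and equivalent projections have the same character.
\end{itemize}

From \cite{BH} we take the definitions and no lemmas. The properties of the trace and of the character that we need are proved below. Several of the tools are borrowed. Working with forms whose derivatives are in $L^2$ is in the spirit of Dodziuk \cite{Do}, and the uniform properness of leafwise homotopy equivalences comes from \cite{HL}. The Morita equivalence defined by $f$ is used in \cite{BR}, and our algebra is a smooth linking algebra in the sense of \cite{BGR}. Traces defined by a cut-off function appear in \cite{GL}, and for a single foliation Lemma \ref{trace} is due to Benameur and Heitsch \cite{BHII}. The local trivializations of Lemma \ref{triv} are like those in an argument of Gong and Rothenberg presented in \cite[\S 4]{BH}. The comparison of positive subspaces which ends the proof is classical, and is also used in \cite[\S 9]{BH}.

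The paper is arranged as follows. Section \ref{note} fixes notation and recalls the definition of $\sigma(F,E)$. Section \ref{cc} constructs the algebra and its trace. Section \ref{lms} studies the pull-back of harmonic forms. Section \ref{proof} proves the main theorem, and Section \ref{bet} treats the Betti classes.

\section{Notation and review}\label{note}

Let $M$ be a compact Riemannian manifold without boundary, and $F$ an oriented Riemannian foliation of dimension $p$ and codimension $q$. The metric is bundle-like, and $\nu=TF^\perp$. The homotopy groupoid $\cG$ consists of the leafwise homotopy classes of leafwise paths. It has source and range maps $s,r:\cG\to M$, and $r$ maps $\wL_x=s^{-1}(x)$ onto the leaf through $x$ as its universal cover. Bundles and connections are pulled back by $r$ without change of notation. The bundle $\nu_s=r_*^{-1}(\nu)$ is complementary to the fibers of $s$, and $\what Y$ denotes the lift to $\nu_s$ of a vector field $Y$ on $M$.

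We use three standard properties of Riemannian foliations of compact manifolds, see \cite{BlH, Wi}. Holonomy maps are isometries. The manifold $\cG$ is Hausdorff. Every smooth path in $M$ lifts under $s$, from any initial point, to a path tangent to $\nu_s$.

Let $E$ be a complex bundle with a connection which, along the leaves, is flat and preserves a non-degenerate Hermitian form $\{\cdot,\cdot\}$. Choose an orthogonal splitting $E=E^+\oplus E^-$ into positive and negative definite bundles, and let $\epsilon=\pm1$ on $E^\pm$. Norms are taken in the positive metric $\{\cdot,\epsilon\,\cdot\}$. Set $V=\wedge T^*F\otimes E$, with connection $\nabla$ induced by that of $E$ and one on $T^*F$.

On a leaf cover $\wL$, denote by $W^m$ the $m$-th Sobolev space of sections of $V$, with norm $\|\cdot\|_m$. Thus $W^0=L^2$. As $M$ is compact, the $\wL$ have uniformly bounded geometry. Balls of a given radius have bounded volume, and
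\begin{equation}\label{sob}
|\xi(y)|^2\le C\int_{B(y,1)}\sum_{i\le p}|\nabla^i\xi|^2 .
\end{equation}
The same inequality holds for the leafwise covariant derivatives of $\xi$.

Let $d$ be the twisted de Rham operator on $\wL$, let $\cH$ be the space of harmonic $L^2$ forms, and let $P=\sum_j P_j$ be the orthogonal projection onto $\cH$. We recall the Hodge theory of complete manifolds of bounded geometry, see \cite{Do, Sh}. Elements of $\cH$ are smooth and closed, and $P$ is bounded from $W^{-m}$ to $W^m$ for all $m$. If $\xi$ is a smooth closed $L^2$ form, then $\xi-P\xi$ is in the $L^2$ closure of $dC_c^\infty$. If $\zeta$ is smooth and both $\zeta$ and $d\zeta$ are in $L^2$, then $Pd\zeta=0$.

The intersection form is the sesquilinear form on $L^2$ given, for real forms $\alpha$ and $\beta$, by
$$
Q(\alpha\otimes\phi,\beta\otimes\psi)=\int_{\wL}\{\phi,\psi\}\,\alpha\wedge\beta .
$$
The unitary operator $\what *=*\otimes\epsilon$ preserves $\cH$, and $\langle\xi,\eta\rangle=Q(\xi,\what *\eta)$. So $Q$ is non-degenerate on $\cH$. By Stokes' theorem, closed forms are $Q$ orthogonal to $dC^\infty_c$. Hence
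\begin{equation}\label{QP}
Q(\xi,\eta)=Q(P\xi,P\eta)\quad\text{for smooth closed $L^2$ forms $\xi,\eta$.}
\end{equation}
If $p=2\ell$, then $\tau=i^{\ell^2}\what *$ is a self-adjoint involution on $\ell$ forms. Set $\pi_\pm=\frac12(1\pm\tau)P_\ell$. For harmonic $\ell$ forms,
\begin{equation}\label{sign}
i^{\ell^2}Q(\xi,\eta)=\langle\xi,\tau\eta\rangle
=\langle\pi_+\xi,\pi_+\eta\rangle-\langle\pi_-\xi,\pi_-\eta\rangle .
\end{equation}

Next we recall Haefliger cohomology \cite{Ha}, in the reduced form used in \cite{BH}. Let $T$ be a complete transversal. In the compactly supported forms $\cA^*_c(T)$, let $\cL$ be the span of the forms $\alpha-\lambda^*\alpha$, where $\lambda$ is a holonomy map whose range contains the support of $\alpha$. Let $\overline\cL$ consist of those $\omega$ for which both $\omega$ and $d\omega$ are uniform limits of elements of $\cL$. The complex $\cA_c^*(T)/\overline\cL$ does not depend on $T$, and its cohomology is $\oH^*_c(M/F)$. Integration over the leaves, $\int_F$, is defined by cutting a form on $M$ into pieces supported in foliation charts, integrating these over the plaques, and moving the results to $T$ by holonomy. Modulo $\cL$, it is well defined and commutes with $d$.

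The formula $\nabla^\nu_Y=\nabla_{\what Y}$ defines a connection on the family of spaces $C^\infty(\wL_x;V)$ over $M$. For a family $A=(A_x)$ of operators on these spaces, set $\pa_\nu A=[\nabla^\nu,A]$ and $\pa^Y_\nu A=[\nabla_{\what Y},A]$.

\begin{definition}[\cite{BHII, BH}]
The family $A$ is transversely smooth if it takes $C_c^\infty(\cG;V)$ to smooth sections and, for all $k,m\ge0$ and all vector fields $Y_1,\dots,Y_k$ on $M$, the operator $\pa_\nu^{Y_1}\cdots\pa_\nu^{Y_k}A$ is bounded from $W^{-m}$ to $W^m$, uniformly in $x$.
\end{definition}

A $\cG$ invariant transversely smooth idempotent $e$ has curvature $\Theta_e=(e\nabla^\nu e)^2$, and its Chern-Connes character \cite[\S 5]{BH} is
\begin{equation}\label{chdef}
\ch_a(e)=\Big[\int_F\tr\big(e\exp(-\Theta_e/2\pi i)\big)(\bar x,\bar x)\,dx\Big]\in\oH^*_c(M/F).
\end{equation}
Here the Schwartz kernel is evaluated at the constant path $\bar x$, and $dx$ is the leafwise volume form. (The formula of \cite[\S 3]{BH} is this one, written using Connes' $X$-trick.) This defines $\sigma(F,E)$ and $\beta_j(F,E)$.

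Finally, let $F'$ and $E'$ be similar data on $M'$, with leaves of dimension $p$. Objects on $M'$ carry a prime. As in \cite{BH}, maps and homotopies are taken to be smooth. A leafwise homotopy equivalence $f:M\to M'$ takes leaves to leaves, and there is a map $g:M'\to M$ taking leaves to leaves, with homotopies $h$ from the identity to $gf$ and $h'$ from the identity to $fg$ which move each point inside its leaf. The maps induced by $f$ on leaf covers are proper, as we check in Section \ref{lms}. To say that $f$ preserves the leafwise orientations means that they have degree one. From now on we fix such an $f$, and take $E=f^*E'$ with the induced leafwise flat structure and Hermitian form. The splittings of $E$ and $E'$ may be chosen independently.

The paths $h(x,\cdot)$ and $h'(x',\cdot)$ are natural isomorphisms from the identity functors to $g_*f_*$ and $f_*g_*$. So $f_*:\cG\to\cG'$ is an equivalence of categories. That is, every leaf of $F'$ meets $f(M)$, and $f_*$ is a bijection from the classes of paths joining $x$ to $y$ onto those joining $f(x)$ to $f(y)$. On local transversals, $gf$ and $fg$ induce the holonomy along these paths, so $f$ induces local diffeomorphisms of transversals.

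Choose $T$ to be a finite disjoint union of discs, each embedded by $f$ transversely to $F'$. By the preceding paragraph, $f|T$ is a complete transversal for $F'$, and $F$ and $F'$ induce the same pseudogroup on $T$. Thus $\cA_c^*(T)/\overline\cL$ is the Haefliger complex of both foliations. This identification is the map $f^*:\oH_c^*(M'/F')\to\oH^*_c(M/F)$.

\section{The Chern-Connes character over a common transversal}\label{cc}

Set
$$
X=s^{-1}(T),\qquad X'=\{(t,\gamma')\in T\times\cG' \mid s(\gamma')=f(t)\},\qquad Z=X\sqcup X',
$$
and $N=M\sqcup M'$. The source and range maps give a submersion $s:Z\to T$, with fibers $Z_t=\wL_t\sqcup\wL'_{f(t)}$, and a surjective local diffeomorphism $r:Z\to N$. We write $V$, $\nabla$ and $\nu$ for the data of both foliations, on $N$ or lifted to $Z$. Vector fields $Y$ on $T$ have lifts $\what Y$ tangent to $\nu$, and these define $\nabla^\nu$ and $\pa_\nu$ over $T$ as before.

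Let $\Gamma\subset\cG$ be the groupoid of paths with both ends on $T$. It acts on the right of $Z$ by composition, through $f_*$ in the case of $X'$. Since $f_*$ is an equivalence, the action is free and its orbits are the fibers of $r$.

Fix finitely many foliation charts covering $N$, with local frames of $V$, all extending to neighborhoods of their closures, and lift them to $Z$. A map {\em has bounded derivatives} if, in these coordinates, its derivatives of each positive order are uniformly bounded. For vector fields, bundle maps and differential operators, we ask that the coefficients and all their derivatives be bounded.

A {\em bounded trivialization} near $t_0\in T$ consists of a small coordinate ball $T_0$ about $t_0$, a diffeomorphism $T_0\times Z_{t_0}\to s^{-1}(T_0)$ over $T_0$, and an isomorphism $T_0\times(V|Z_{t_0})\to V|s^{-1}(T_0)$ covering it. These must be the identity over $t_0$, and they and their inverses must have bounded derivatives.

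\begin{lemma}\label{triv}
There is a bounded trivialization near each point of $T$.
\end{lemma}

\begin{proof}
In a lifted foliation chart, $s$ is the projection to the local transversal followed by a holonomy map. On $X$ these holonomy maps are isometries for the metric which $F$ induces on $T$, and on $X'$ they are isometries for the metric which $F'$ induces. Isometries preserve the norms of covariant derivatives. So if a vector field $Y$ or a function $\phi$ on $T$ has compact support, then $\what Y$ and $\phi\circ s$ have bounded derivatives. The flow of $\what Y$ is complete, because paths lift. By Gronwall's inequality, the flow and the parallel translation of $V$ along it have bounded derivatives on bounded time intervals.

Take coordinates $t_1,\dots,t_q$ centered at $t_0$, and compactly supported fields $Y_i$ equal to $\pa/\pa t_i$ near $t_0$. If $\varphi^i$ is the flow of $\what Y_i$, then
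$$
(t,z)\mapsto\varphi^q_{t_q}\circ\cdots\circ\varphi^1_{t_1}(z),
$$
together with parallel translation, is a bounded trivialization. Its inverse is obtained by running the flows backwards.
\end{proof}

In a bounded trivialization the spaces $W^m(Z_t)$ become one space $W^m$, with uniformly equivalent norms. Moreover $\nabla_{\what Y_i}=\pa/\pa t_i+D_i$, where $D_i$ is a first order operator along the fibers with bounded derivatives.

We will use the following consequence of Taylor's formula. Suppose that $S_t\xi$ is smooth in all variables for $\xi\in C_c^\infty$, and that $\|\pa_t^\alpha S_t\xi\|_m\le C\|\xi\|_n$ for $|\alpha|\le k+1$. Then $t\mapsto S_t$ is $C^k$ for the operator norm from $W^n$ to $W^m$. For example, a differential operator of order $j$ along the fibers with bounded derivatives is a smooth family of operators from $W^{m+j}$ to $W^m$.

\begin{definition}
A family $(A_t)_{t\in T}$ of operators on the spaces $L^2(Z_t;V)$ is regular if, in every bounded trivialization and for every $m$, it is a smooth function of $t$ for the operator norm from $W^{-m}$ to $W^m$. Denote by $\Omega=\oplus_k\Omega^k$ the graded algebra of $\Gamma$ invariant differential forms on $T$ whose coefficients are regular families.
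\end{definition}

Both $\Omega$ and $\nabla^\nu$ act on the forms on $T$ which, in bounded trivializations, are smooth functions with values in every $W^m$. A delta section at $x$ depends on $x$ in a $C^k$ fashion in $W^{-m}$, when $m$ is large. So each $A\in\Omega$ has a smooth kernel $A(x,y)$ on $Z\times_TZ$, and in a bounded trivialization $A(x,\cdot)$ and $A(\cdot,x)$ are continuous $L^2$ valued functions of $x\in s^{-1}(T_0)$.

\begin{lemma}\label{alg}
\begin{enumerate}
\item A $\cG$ invariant transversely smooth operator for $F$, restricted to $T$ and extended by zero on $X'$, is in $\Omega^0$. The same holds for $F'$.
\item $\Omega$ is preserved by $\pa_\nu$, and by multiplication on either side by $\theta=(\nabla^\nu)^2$ or by an endomorphism of $V$ over $N$. Also $\Omega^0$ is closed under adjoints.
\item If $A\in\Omega^0$ and each $1+A_t$ is invertible on $L^2$, then $(1+A)^{-1}-1\in\Omega^0$.
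\end{enumerate}
\end{lemma}

\begin{proof}
Work in a bounded trivialization.

(1) We have $\pa A/\pa t_i=\pa^{Y_i}_\nu A-[D_i,A]$. By induction, each $\pa^\alpha_tA$ is a finite sum of terms $D(\pa_\nu^{Y_{i_1}}\cdots\pa_\nu^{Y_{i_k}}A)D'$, where $D$ and $D'$ are differential operators along the fibers with bounded derivatives. These terms are uniformly bounded from $W^{-m}$ to $W^m$, and Taylor's formula applies.

(2) The $D_i$, the coefficients of $\theta$, and the endomorphisms are all differential operators along the fibers with bounded derivatives, and $\nabla^\nu$ is $\Gamma$ invariant. This gives the first statement. For the second, write $\langle\xi,\eta\rangle_t=\langle K_t\xi,\eta\rangle_{t_0}$, where the bundle maps $K^{\pm1}$ have bounded derivatives. Then $A_t^*=K_t^{-1}A_t^\dagger K_t$, where $\dagger$ is the adjoint for the fixed inner product at $t_0$.

(3) Inversion is smooth in the Banach algebra of bounded operators on $L^2$, and $(1+A)^{-1}-1=-A+A(1+A)^{-1}A$.
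\end{proof}

We now define the trace. Cover $N$ by finitely many foliation charts over which $r$ has sections. Lift a subordinate partition of unity by these sections, and add up the lifts. The result is a function $c\in C_c^\infty(Z)$ with $c\ge0$, whose sum over each $\Gamma$ orbit is $1$. By the definition of integration over the leaves, the fiber integral $\int_{Z/T}c\,r^*\omega$ represents $\int_F\omega$ when $\omega$ is a form on $M$, and $f^*\int_{F'}\omega$ when $\omega$ is a form on $M'$.

For $A\in\Omega$, set
$$
\kappa(A)=\tr A(z,z)\wedge dz,\qquad \Tr A=\int_{Z/T}c\,\kappa(A)\ \in\ \cA_c^*(T).
$$
Here $dz$ is the volume form of the fibers, extended so as to vanish on $\nu$. The form $\kappa(A)$ is $\Gamma$ invariant, so it is lifted from $N$. Commutators below are graded.

\begin{lemma}\label{trace}
For $A,B\in\Omega$, we have $d\Tr A-\Tr\pa_\nu A\in\cL$ and $\Tr[A,B]\in\overline\cL$.
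\end{lemma}

\begin{proof}
For a regular family $A$, the operator $\pa^Y_\nu A$ is the derivative at time zero of the conjugates of $A$ by parallel translation along the flow of $\what Y$. Such a conjugation pulls back the fiberwise form $\kappa(A)$ by the flow. So along the fibers $\kappa(\pa_\nu^YA)$ is the Lie derivative of $\kappa(A)$ by $\what Y$. It follows, for all $A\in\Omega$, that $d\kappa(A)$ and $\kappa(\pa_\nu A)$ differ by terms of degree less than $p$ along the leaves. Integration over the leaves kills these terms, and commutes with $d$ modulo $\cL$. This proves the first statement.

Let $A\in\Omega^j$ and $B\in\Omega^k$, and set $\mu(x,y)=\tr(A(x,y)B(y,x))$, which is $\Gamma$ invariant. With integrals taken over $Z_t\times Z_t$,
$$
\Tr AB=\iint c(x)\mu,\qquad(-1)^{jk}\Tr BA=\iint c(y)\mu .
$$
Take a countable partition of unity $\{\rho_n\}$ on $\Gamma$, with $\rho_n$ compactly supported in an open set $O_n$ on which $s$ and $r$ are injective. Then $O_n$ defines a holonomy map $\lambda_n:s(O_n)\to r(O_n)$, which lifts to $Z$ by $z\mapsto z\gamma^{-1}$, $\gamma\in O_n$. View $\rho_n$ as a function on $s(O_n)$, and set
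$$
\omega_n=\rho_n\iint c(x)\,c(\lambda_ny)\,\mu\ \in\ \cA^*_c(s(O_n)).
$$
Since $\mu$ is invariant,
$$
(\lambda_n^{-1})^*\omega_n=(\rho_n\circ\lambda_n^{-1})\iint c(\lambda_n^{-1}x)\,c(y)\,\mu .
$$
As $c$ sums to $1$ on each orbit, we get
$$
\sum_n\omega_n=\Tr AB,\qquad\sum_n(\lambda_n^{-1})^*\omega_n=(-1)^{jk}\Tr BA .
$$
Both series converge uniformly. To see this, replace $\mu$ by $|\mu|$ in their terms. We obtain two series of non-negative continuous functions on $T$, with compactly supported sums $\iint c(x)|\mu|$ and $\iint c(y)|\mu|$. These sums are continuous, because the rows and columns of the kernels of $A$ and $B$ are continuous in $L^2$. So Dini's theorem applies.

Thus the trace of any commutator is a uniform limit of elements of $\cL$. By the first statement, $d\Tr[A,B]$ equals $\Tr[\pa_\nu A,B]+(-1)^j\Tr[A,\pa_\nu B]$ modulo $\cL$, so it is such a limit too.
\end{proof}

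From now on $\Tr$ takes its values in the Haefliger complex $\cA_c^*(T)/\overline\cL$. An idempotent $e\in\Omega^0$ satisfies $e(\pa_\nu e)e=0$, so
$$
\Theta_e=(e\nabla^\nu e)^2=e\theta e+e(\pa_\nu e)^2\ \in\ e\Omega^2e .
$$
Let $\ch(e)$ be the class of $\Tr\big(e\exp(-\Theta_e/2\pi i)\big)$. This form is closed, as the next proof recalls.

Over a foliation chart of $M$, the fibration $s$, the connection $\nabla^\nu$, and every $\cG$ invariant operator are pulled back from the transversal of the chart. So the curvature in \eqref{chdef} vanishes on vectors tangent to $F$, is $\cG$ invariant, and restricts on $T$ to the curvature just defined. The integrand in \eqref{chdef} is therefore $\kappa\big(e\exp(-\Theta_e/2\pi i)\big)$. The same is true on $M'$. Hence, for invariant transversely smooth idempotents $e$ on $M$ and $e'$ on $M'$,
\begin{equation}\label{same}
\ch(e)=\ch_a(e),\qquad\ch(e')=f^*\ch_a(e').
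\end{equation}

\begin{proposition}\label{equiv}
Let $e,e'\in\Omega^0$ be orthogonal projections. Suppose that some $a\in e\Omega^0e'$ maps $\Im e'_t$ bijectively onto $\Im e_t$ for every $t$. Then $\ch(e)=\ch(e')$.
\end{proposition}

\begin{proof}
The operator $1-e'+a^*a$ is invertible on each fiber. By Lemma \ref{alg}, $b=(1-e'+a^*a)^{-1}a^*$ is in $e'\Omega^0e$. On each fiber it is the inverse of $a$, so $ba=e'$ and $ab=e$. In particular $\Tr e=\Tr e'$.

The rest is the usual Chern-Weil argument. Set $\alpha=a(\pa_\nu b)e\in e\Omega^1e$, and
$$
\nabla_u=e\nabla^\nu e+u\alpha,\qquad\Theta_u=\nabla_u^2=\Theta_e+u\,e(\pa_\nu\alpha)e+u^2\alpha^2 .
$$
Then $\Theta_0=\Theta_e$. Also $\nabla_1=a\nabla^\nu b$, so $\Theta_1=a\Theta_{e'}b$ and $\Tr\Theta_1^k=\Tr\Theta_{e'}^k$.

For $A\in e\Omega e$, we have $\pa_\nu A=(\pa_\nu e)A+e(\pa_\nu A)e\pm A\pa_\nu e$. The outer terms have trace zero, since $e(\pa_\nu e)e=0$. By Lemma \ref{trace},
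$$
d\Tr A=\Tr\big(e(\pa_\nu A)e\big)=\Tr[\nabla_u,A].
$$
As $\nabla_u$ commutes with $e$ and $\Theta_u$, the forms $\Tr e$ and $\Tr\Theta_u^k$ are closed, and
$$
\frac{d}{du}\Tr\Theta_u^k=k\Tr\big([\nabla_u,\alpha]\Theta_u^{k-1}\big)=k\,d\Tr\big(\alpha\Theta_u^{k-1}\big).
$$
Both sides are polynomials in $u$. Integrating from $0$ to $1$ shows that $\Tr\Theta_e^k$ and $\Tr\Theta_{e'}^k$ are cohomologous.
\end{proof}

\section{Leafwise maps}\label{lms}

The map $\wf:X\to X'$ given by $\wf(\gamma)=(s(\gamma),f\circ\gamma)$ covers $f$, preserves the fibers over $T$, and commutes with $\Gamma$. Fix $t\in T$, and write $\wL=X_t$ and $\wL'=X'_t$. Let $\wh_u:\wL\to\wL$, $0\le u\le1$, be the lift of the homotopy $h$ which starts at the identity. Let $\wg:\wL'\to\wL$ be the lift of $g$ for which $\wg\wf=\wh_1$. All constants in this section are independent of $t$ and $u$.

Since $M$ and $M'$ are compact, there is a $C$ which bounds the differentials of $\wf$, $\wg$ and $\wh$. In particular $\wh_u$ moves points a distance at most $C$. So
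$$
d(x,y)\le2C+d(\wh_ux,\wh_uy),\qquad d(x,y)\le2C+C\,d(\wf x,\wf y),
$$
where the second inequality uses $\wh_1=\wg\wf$. Thus $\wf$ is proper. It has degree one by hypothesis, so it is onto. As
$$
d(\wf x,\wf y)\le C\,d(x,y)\le2C^2+C\,d(\wg\wf x,\wg\wf y),
$$
it follows that $\wg$ satisfies a similar inequality. So under each of $\wf$, $\wg$ and $\wh_u$, the inverse images of unit balls have uniformly bounded diameter. Since $\wh$ is a proper homotopy, $\wg$ also has degree one.

\begin{lemma}\label{est}
Let $\varphi$ be one of $\wf$, $\wg$, $\wh_u$, and let $\xi$ be a smooth section of $V$ on its target. Then, for each $i\ge0$,
$$
\int|\nabla^i\xi|^2(\varphi x)\,dx\le C_i\|\xi\|_{i+p}^2 .
$$
\end{lemma}

\begin{proof}
Apply \eqref{sob} to $\nabla^i\xi$ at the point $\varphi x$, integrate over $x$, and change the order of integration. A point $y$ of the target is then counted with weight the volume of $\varphi^{-1}(B(y,1))$, which is uniformly bounded.
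\end{proof}

As $\wL'$ is simply connected, $E'|\wL'$ is trivialized by its space $\E$ of flat sections. Their pull-backs trivialize $E|\wL$. So twisted forms on either cover are just $\E$ valued forms, and $\{\cdot,\cdot\}$ is a constant form on $\E$. Our three maps act on these forms by ordinary pull-back, which commutes with $d$.

The positive metrics are norms $|\cdot|_x$ and $|\cdot|'_y$ on $\E$ which vary with the point. By compactness of $M$, $|\cdot|_x$ is uniformly equivalent to $|\cdot|'_{\wf x}$. It is also uniformly equivalent to $|\cdot|_{\wh_ux}$, since parallel translation along paths of bounded length is bounded. Writing $y=\wf x$, we see that $|\cdot|'_y$ is uniformly equivalent to $|\cdot|_{\wg y}$. So $|\varphi^*\xi|(x)\le C|\xi|(\varphi x)$ for each of our maps. By Lemma \ref{est}, they all take harmonic $L^2$ forms boundedly to smooth closed $L^2$ forms.

\begin{proposition}\label{iso}
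The operator $U=P\wf^*P'$ restricts to a bounded isomorphism from $\cH'$ onto $\cH$ which preserves degrees, and $Q(U\eta_1,U\eta_2)=Q'(\eta_1,\eta_2)$ for $\eta_1,\eta_2\in\cH'$.
\end{proposition}

\begin{proof}
Let $\varphi$ be $\wf$ or $\wg$. Since it is proper of degree one, $\int\varphi^*\omega=\int\omega$ for compactly supported $p$ forms $\omega$. By cutting off and dominated convergence, this remains true for smooth $\omega$ whenever $\omega$ and $\varphi^*\omega$ are integrable. So $\varphi^*$ preserves the intersection form of two smooth $L^2$ forms whose pull-backs are in $L^2$. By \eqref{QP}, both $U$ and $U'=P'\wg^*P$ preserve the intersection forms of harmonic forms.

For $\xi\in\cH$, we have $\wh_1^*\xi-\xi=d\zeta$, where $\zeta=\int_0^1 i_{\pa/\pa u}\wh^*\xi\,du$. Now $|\zeta|(x)\le C\int_0^1|\xi|(\wh_ux)\,du$, so Lemma \ref{est} shows that $\zeta$ and $d\zeta$ are in $L^2$. Hence $P\wh_1^*\xi=\xi$. As $\wf^*\wg^*=\wh_1^*$, we get for $\eta\in\cH'$
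$$
Q'(\eta,U'\xi)=Q'(\eta,\wg^*\xi)=Q(\wf^*\eta,\wh_1^*\xi)=Q(U\eta,\xi).
$$
Therefore
\begin{gather*}
Q(UU'\xi_1,\xi_2)=Q'(U'\xi_1,U'\xi_2)=Q(\xi_1,\xi_2),\\
Q'(\eta_1,U'U\eta_2)=Q(U\eta_1,U\eta_2)=Q'(\eta_1,\eta_2).
\end{gather*}
The forms are non-degenerate on $\cH$ and $\cH'$, so $U'$ is inverse to $U$.
\end{proof}

Now let $t$ vary. We regard $\wf^*$ as an operator on sections over $Z_t=X_t\sqcup X'_t$, which takes sections over $X'_t$ to sections over $X_t$ and is zero on the other summand.

\begin{proposition}\label{smooth}
If $P_j$ and $P'_j$ are transversely smooth, then $U_j=P_j\wf^*P'_j$ is in $\Omega^0$.
\end{proposition}

\begin{proof}
All three factors are $\Gamma$ invariant, and $P_j,P'_j\in\Omega^0$ by Lemma \ref{alg}. So it suffices to show that $\wf^*P'_j$ is regular.

The map $\wf$ and its action on $V$ are lifted from the compact manifold $M$, so they have bounded derivatives. In a bounded trivialization $\wf$ becomes a family of maps $f_t:X_{t_0}\to X'_{t_0}$, and $\wf^*$ becomes $S_t\eta=b_t\cdot(\eta\circ f_t)$ for a family of bundle maps $b_t$. Both $f_t$ and $b_t$ have bounded derivatives in $(t,x)$. By the chain rule,
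$$
|\nabla^n\pa_t^\alpha S_t\eta|(x)\le C_{n,\alpha}\sum_{i\le n+|\alpha|}|\nabla^i\eta|(f_tx).
$$
Lemma \ref{est} now gives $\|\pa_t^\alpha S_t\eta\|_m\le C_{m,\alpha}\|\eta\|_{m+|\alpha|+p}$ for $m\geq 0$. By Taylor's formula, $S_t$ is a $C^k$ family of operators from $W^{m+k+p+1}$ to $W^m$. But $P'_j$ is a smooth family of operators from $W^{-m}$ to $W^{m+k+p+1}$. So $S_tP'_j$ is a $C^k$ family from $W^{-m}$ to $W^m$, for all $k$ and $m$.
\end{proof}

\section{Leafwise homotopy invariance of the signature}\label{proof}

\begin{theorem}\label{main}
Let $F$ and $F'$ be oriented Riemannian foliations of dimension $2\ell$ on compact Riemannian manifolds $M$ and $M'$, and let $f:M\to M'$ be a leafwise homotopy equivalence which preserves the leafwise orientations. Let $E'$ be a leafwise flat complex bundle on $M'$ whose flat structure preserves a non-degenerate, possibly indefinite, Hermitian form, and set $E=f^*E'$. If $P_\ell$ and $P'_\ell$ are transversely smooth, then $\ch_a(\pi_\pm)=f^*\ch_a(\pi'_\pm)$. In particular, $\sigma(F,E)=f^*\sigma(F',E')$.
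\end{theorem}

\begin{proof}
By Lemma \ref{alg} and Proposition \ref{smooth}, the operators $\pi_+$, $\pi'_+$ and $a=\pi_+U_\ell\pi'_+$ are in $\Omega^0$. In view of \eqref{same} and Proposition \ref{equiv}, the statement for $\pi_+$ follows if $a$ maps $\Im\pi'_+$ bijectively onto $\Im\pi_+$ on each fiber.

For $\eta\in\Im\pi'_+$, Equation \eqref{sign} and Proposition \ref{iso} give
$$
\|a\eta\|_0^2\ \ge\ i^{\ell^2}Q(U\eta,U\eta)\ =\ i^{\ell^2}Q'(\eta,\eta)\ =\ \|\eta\|_0^2 .
$$
So $a$ is injective on $\Im\pi'_+$ and has closed range. Let $\xi\in\Im\pi_+$ be orthogonal to this range, and write $\xi=U\xi'$ with $\xi'$ a harmonic $\ell$ form. For all $\eta\in\Im\pi'_+$,
$$
\langle\eta,\xi'\rangle=i^{\ell^2}Q'(\eta,\xi')=i^{\ell^2}Q(U\eta,\xi)=\langle a\eta,\xi\rangle=0 .
$$
Thus $\xi'\in\Im\pi'_-$, and
$$
\|\xi\|_0^2=i^{\ell^2}Q(\xi,\xi)=i^{\ell^2}Q'(\xi',\xi')=-\|\xi'\|_0^2 .
$$
So $\xi=0$, and $a$ is onto. For $\pi_-$, replace $Q$ and $Q'$ by their negatives.
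\end{proof}

\section{The twisted higher Betti classes}\label{bet}

Sections \ref{cc} and \ref{lms} make no use of the parity of $p$, so they also apply to the classes $\beta_j(F,E)=\ch_a(P_j)$.

\begin{theorem}\label{betti}
Let $f$, $E$ and $E'$ be as in Theorem \ref{main}, with leaves of any dimension. If $P_j$ and $P'_j$ are transversely smooth, then $\beta_j(F,E)=f^*\beta_j(F',E')$.
\end{theorem}

\begin{proof}
By Propositions \ref{iso} and \ref{smooth}, we may apply Proposition \ref{equiv} with $e=P_j$, $e'=P'_j$ and $a=U_j$. Then use \eqref{same}.
\end{proof}

\begin{remark}
Taking $f$ to be the identity shows that $\sigma(F,E)$ and $\beta_j(F,E)$ are the same for any two choices of bundle-like metric, and of splitting of $E$, for which the relevant projections are transversely smooth.
\end{remark}

\end{document}
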